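# The Full Hecke Expansion of a Pure Braid by Reflection Subwords

Claude

*Autonomous unpublished manuscript*

**Abstract.** Defant and Williams showed that reflection subwords compute the leading term at $q=1$ of the noncrossing coefficients of a pure braid in the Hecke algebra. We give a subword formula for every coefficient and every $q$. At a noncrossing partition, its shortest subwords are exactly theirs. We classify the group elements at which their leading-term formula holds: in linear type $A$ these are counted by the Bell numbers rather than the Catalan numbers. We prove their conjecture on the noncrossing support of a dual generator, and we determine how many states are needed to compute a coefficient to any given order. Applications include rational Catalan models in the noncrystallographic types and a subword formula for the full HOMFLYPT polynomial.

## 1. Introduction

Throughout, $(W,S)$ is a finite irreducible Coxeter system with rank $r$, Coxeter number $h$, and a chosen standard Coxeter element $c$. Its set of reflections is $T$, and $\beta_t$ is the positive root of $t\in T$. We write $\ell_T$ for reflection length, $\le_T$ for absolute order, and $\mathrm{NC}(W,c^{-1})$ for the interval $[e,c^{-1}]$ in that order. The inversion sequence $\vec u=(u_1,\dots,u_N)$ of the $c$-sorting word for $w_\circ$ defines a total order $u_1\prec\cdots\prec u_N$ on $T$. The $c$-dual lift of $t$ to the braid group is $\mathbf t$.

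### 1.1. Dual Braids and Hecke Algebras

Put $z=q^{1/2}-q^{-1/2}$. We use the normalized standard basis $H_w=q^{-\ell(w)/2}\mathcal T_w$ of the Hecke algebra, so that $H_s-H_s^{-1}=z$. Braids map to the Hecke algebra by $\mathbf s\mapsto H_s$. For a braid $\boldsymbol\beta$ of writhe $\mathrm{wr}(\boldsymbol\beta)$, the coefficient written $[\mathcal T_w]\mathrm H(\boldsymbol\beta)$ in [DW] is $q^{(\mathrm{wr}(\boldsymbol\beta)-\ell(w))/2}[H_w]\boldsymbol\beta$.

Every pure braid has the form
$$\boldsymbol\rho=\mathbf t_1^{2\epsilon_1}\cdots\mathbf t_M^{2\epsilon_M},\qquad \vec t\in T^M,\quad \vec\epsilon\in\{\pm1\}^M .$$
Let $\mathrm{sub}^{\vec\epsilon}(\vec t,w)$ count the subwords of $\vec t$ that are reduced $T$-words for $w$, each weighted by the product of its signs. We omit $\vec\epsilon$ when all signs are positive. The main theorem of Defant and Williams [DW, Theorem 4.6] says that
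$$\lambda_w(\boldsymbol\rho):=z^{-\ell_T(w)}[H_w]\boldsymbol\rho\,\Big|_{z=0}=\mathrm{sub}^{\vec\epsilon}(\vec t,w)\tag{1.1}$$
for $w\in\mathrm{NC}(W,c^{-1})$. They ask for an extension to the whole Hecke expansion [DW, §10.5]. They also conjecture the exact noncrossing support when $M=1$ [DW, Conjecture 10.1].

The recent preprint [Ch] recasts the leading term as a projection of the pure braid group algebra, in a setting not confined to real groups. We have seen only excerpts of it, which concern that projection, and we use nothing from it.

### 1.2. Part I. Technique

#### 1.2.1. Admissible subwords

For each $t\in T$, choose a reduced $S$-word, and let $\mathrm{inv}(t)$ be its inversion sequence. The *expanded word* of $\vec t$ is
$$\mathrm{inv}(t_1)\,t_1\ \ \mathrm{inv}(t_2)\,t_2\ \cdots\ \mathrm{inv}(t_M)\,t_M .$$
In the $i$th block, the final letter is the *main* letter, and the letters of $\mathrm{inv}(t_i)$ are *auxiliary*. A letter $u$ of this block has sign $+1$ if $u\prec t_i$, sign $-1$ if $u\succ t_i$, and sign $\epsilon_i$ if $u=t_i$.

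**Definition 1.1.** A subword of the expanded word is *admissible* if the following hold.

1. If it takes an auxiliary letter, then it takes the main letter of the same block.
2. Each auxiliary letter it takes lowers the Coxeter length of the running product if its sign is $+1$, and raises that length if its sign is $-1$.

Set
$$\mathrm{adm}^{\vec\epsilon}(\vec t,w)=\sum_\sigma \mathrm{sgn}(\sigma)\,z^{|\sigma|}.$$
Here $\sigma$ runs over the admissible subwords with product $w$, $|\sigma|$ is the number of letters taken, and $\mathrm{sgn}(\sigma)$ is the product of their signs.

**Definition 1.2.** An element $w$ is *oriented* if, for all distinct $u,t\in T$ with $ut\le_T w$,
$$\langle\beta_u,\beta_t\rangle>0\implies u\prec t,\qquad\qquad \langle\beta_u,\beta_t\rangle<0\implies u\succ t .$$

All elements of $\mathrm{NC}(W,c^{-1})$ are oriented, and so are all involutions. For $c=(1\,2\cdots n)\in\mathfrak S_n$, there is exactly one oriented permutation for each set partition of $[n]$, whether crossing or not (Proposition 4.1).

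**Theorem 4.4.** *Let $\boldsymbol\rho=\mathbf t_1^{2\epsilon_1}\cdots\mathbf t_M^{2\epsilon_M}$.*

*(a) For every $w\in W$, we have $[H_w]\boldsymbol\rho=\mathrm{adm}^{\vec\epsilon}(\vec t,w)$.*

*(b) If $w$ is oriented, then the admissible subwords with product $w$ and $\ell_T(w)$ letters are exactly the subwords of $\vec t$ that are reduced $T$-words for $w$. In particular, (1.1) holds for $w$.*

Part (a) combines two known tools: Deodhar's expansion [De], in the Bruhat-path form of Dyer [Dy] and Brenti–Fomin–Postnikov [BFP], and the signed reduced words of Dyer, Digne, and Gobet [DG, Go]. The substance is part (b). With this choice of expansion, (1.1) is read off term by term.

**Example 1.3.** In $\mathfrak S_3$, take $c=s_1s_2$ and $\vec t=((12),(13),(23))$ with positive signs. With auxiliary letters underlined, the expanded word is
$$\underline{(12)}\,(12)\ \ \underline{(12)}\,\underline{(13)}\,\underline{(23)}\,(13)\ \ \underline{(23)}\,(23).$$
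The admissible subwords with product $c^{-1}$ are $(12)(13)$, $(13)(23)$, and $(12)\underline{(12)}(13)(23)$. So the coefficient is $2z^2+z^4$. In the normalization of [DW, Figure 1], this is $(q-1)^2(q^2+1)$.

#### 1.2.2. The range of the leading-term formula

The set of oriented elements cannot be enlarged.

**Theorem 5.4.** *An element $w\in W$ satisfies (1.1) for all $\vec t$ and $\vec\epsilon$ if and only if it is oriented. If $w$ is not oriented, then (1.1) fails for some word with all signs positive.*

#### 1.2.3. Higher-order terms

For a single generator there are no corrections at oriented elements.

**Theorem 6.1.** *If $t\in T$ and $w$ is oriented, then $[H_w]\mathbf t^2=\delta_{w,e}+z\,\delta_{w,t}$. In particular, Conjecture 10.1 of [DW] is true.*

One might therefore hope to compute the whole coefficient of $H_{c^{-1}}$ inside the noncrossing partition lattice. This fails in two precise senses. First, no weighted sum over the subwords of $\vec t$ with product $c^{-1}$ gives the coefficient (Example 6.2). Second, Catalan-many states do not suffice.

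Let $R_g=\mathbb Q[z]/(z^{2g+1})$. A *$d$-state model of order $g$* for $w$ consists of a row vector $\mathsf a$, $d\times d$ matrices $(A_t)_{t\in T}$, and a column vector $\mathsf b$, all over $R_g$, such that for every word $\vec t$,
$$\mathsf aA_{t_1}\cdots A_{t_M}\mathsf b=z^{-\ell_T(w)}[H_w]\,\mathbf t_1^2\cdots\mathbf t_M^2\quad\text{in }R_g .$$

**Theorem 6.3.** *The least number of states in a model of order $g$ for $w$ is the size of*
$$W_g(w)=\{v\in W:\ \ell_T(v)+\ell_T(v^{-1}w)\le \ell_T(w)+2g\}.$$

We have $W_0(c^{-1})=\mathrm{NC}(W,c^{-1})$, while $W_g(w)=W$ for $g\ge r$. The admissible subwords that contribute through order $g$ have all their running products in $W_g(w)$. So Theorem 4.4 uses the fewest possible states at every order.

### 1.3. Part II. Applications

The rational Catalan models of [DW] require $c^p$ to be conjugate to $c$, which can fail in noncrystallographic types [DW, §7.6]. We show that enough nonstandard Coxeter elements are oriented to remove this obstruction. Theorem 7.2 gives reduced-subword models for all $W$ and all positive $p$ coprime to $h$. They are explicit and unsigned in types $I_2(h)$ and $H_3$, and in type $H_4$ for $p\equiv\pm1,\pm7\pmod{30}$.

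Theorem 8.1 computes the full HOMFLYPT polynomial of a link. Its specialization at $z=0$ is treated in [DW, §9].

# Part I. Technique

- Sections 2 and 3 collect facts about absolute order, Hecke multiplication, and dual lifts.
- Section 4 proves the expansion.
- Section 5 determines the range of (1.1).
- Section 6 treats the higher-order terms.

## 2. Background

### 2.1. Coxeter Groups

Let $V$ be the reflection representation. We scale the roots to have squared length $2$, so $t_\alpha x=x-\langle x,\alpha\rangle\alpha$. For $t\in T$, we write $vt>v$ when $\ell(vt)>\ell(v)$, which is equivalent to $v\beta_t>0$.

Let $\mathrm{Mov}(w)=(1-w)V$, the orthogonal complement of the fixed space of $w$. We use the following standard facts [Ca, BW].

- The roots of any reduced $T$-word for $w$ form a basis of $\mathrm{Mov}(w)$.
- A reflection $t$ satisfies $t\le_T w$ if and only if $\beta_t\in\mathrm{Mov}(w)$.
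- The product of any subword of a reduced $T$-word for $w$ lies below $w$ in absolute order.

For $y\in W$, define a $y$-invariant skew-symmetric form on $\mathrm{Mov}(y)$ by
$$\omega_y(x,x')=\langle(1+y)(1-y)^{-1}x,\,x'\rangle .$$
The next lemma is a standard property of Wall's form; compare [BW].

**Lemma 2.1.** *If $\alpha\ne\pm\beta$ and $t_\alpha t_\beta\le_T y^{-1}$, then $\omega_y(\alpha,\beta)=\langle\alpha,\beta\rangle$.*

*Proof.* Put $w=y^{-1}$. The space $\mathrm{Mov}(t_\alpha w)$ is a hyperplane of $\mathrm{Mov}(w)$ containing $\beta$. Let $\xi\in\mathrm{Mov}(w)$ be a nonzero normal vector to it. Then $w\xi=t_\alpha\xi$, so $(1-w)\xi$ is a nonzero multiple of $\alpha$. Hence $(1-w)^{-1}\alpha\perp\beta$. Now use $(1+y)(1-y)^{-1}=1-2(1-w)^{-1}$. ∎

### 2.2. Hecke Algebras

Let $\mathbf B(w)$ be the Artin lift of $w$, and let $\Delta=\mathbf B(w_\circ)$. The functional $\tau=[H_e]$ is a trace, and $\tau(xH_{w^{-1}})=[H_w]x$. For $s\in S$ and $\eta=\pm1$, the multiplication rule is
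$$H_xH_s^{\eta}=\begin{cases}H_{xs}+\eta zH_x&\text{if }\eta\,x\beta_s<0,\\ H_{xs}&\text{otherwise.}\end{cases}\tag{2.1}$$
Iterating it gives Deodhar's expansion.

**Lemma 2.2.** *Let $(s_1,\dots,s_l)$ be an $S$-word with product $b$. Put $\gamma_j=s_1\cdots s_{j-1}\beta_{s_j}$ and $p_j=t_{\gamma_j}$. For $v\in W$ and signs $\eta_j$,*
$$H_v\,\mathbf s_1^{\eta_1}\cdots\mathbf s_l^{\eta_l}=\sum\eta_{j_1}\cdots\eta_{j_m}\,z^m\,H_{vp_{j_1}\cdots p_{j_m}b}.$$
*The sum is over all $j_1<\dots<j_m$, with $m\ge0$, such that $\eta_{j_k}\,vp_{j_1}\cdots p_{j_{k-1}}\gamma_{j_k}<0$ for every $k$.*

*Proof.* After $j-1$ factors, each term is indexed by an element $x=v's_1\cdots s_{j-1}$, where $v'$ is $v$ times the reflections chosen so far. We have $x\beta_{s_j}=v'\gamma_j$ and $x=v'p_js_1\cdots s_j$. So the extra term in (2.1) corresponds to choosing $j$. ∎

In particular, if a braid $\boldsymbol\beta$ has image $b\in W$, then
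$$[H_w]\boldsymbol\beta\in z^{\ell_T(b^{-1}w)}\mathbb Z[z]\qquad\text{and}\qquad[H_b]\boldsymbol\beta\equiv1\pmod z;\tag{2.2}$$
see also [DW, Lemma 4.2].

We will also conjugate by $H_s$. If $sw=ws$, then $H_s$ commutes with $H_w$. Otherwise, $sws>ws$ is equivalent to $sw>w$, and $sws<sw$ is equivalent to $ws<w$. In that case, (2.1) and its left-handed version give
$$H_sH_{sws}H_s^{-1}=H_w+\chi zH_{sw}-\chi' zH_{ws}-\chi\chi' z^2H_{sws},\tag{2.3}$$
where $\chi$ and $\chi'$ are the indicators of $sw>w$ and $ws<w$, respectively.

## 3. Dual Lifts and Rotation

### 3.1. Frames

A *frame* consists of a reduced word $(s_1,\dots,s_N)$ for $w_\circ$, with inversion sequence $u_1\prec\dots\prec u_N$, and a skew-symmetric form $\omega$ on $V$ such that
$$u\prec t\implies\omega(\beta_u,\beta_t)\ge0,\quad\text{with strict inequality if }ut\ne tu.\tag{3.1}$$
We call $s_1=u_1$ the *first* reflection. The *lift* of $u_i$ is $\mathbf u_i=\mathbf s_1\cdots\mathbf s_{i-1}\mathbf s_i\mathbf s_{i-1}^{-1}\cdots\mathbf s_1^{-1}$.

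By Lemma 2.1, $\omega_c(\beta_s,\beta_{s'})=-\langle\beta_s,\beta_{s'}\rangle$ when $s$ precedes $s'$ in $c$. So $\omega_c$ is the form of Reading and Speyer. They prove that it satisfies (3.1) on the inversion sequence of the $c$-sorting word of any $c$-sortable element [RS, Proposition 3.11], and $w_\circ$ is $c$-sortable [Re]. Thus the $c$-sorting word for $w_\circ$ and $\omega_c$ form a frame. Its lifts are the $c$-dual lifts [DW, Proposition 3.4].

Definitions 1.1 and 1.2 make sense in any frame, and we prove the theorems of Part I in that generality.

### 3.2. Signed Reduced Words

The following lemma makes explicit the signs in [DG, §4]; see also [Go].

**Lemma 3.1.** *Let $(s'_1,\dots,s'_l)$ be a reduced word for $t\in T$, with inversion sequence $(p_1,\dots,p_l)$. For $\epsilon=\pm1$, we have*
$$\mathbf t^{\epsilon}=(\mathbf s'_1)^{\eta_1}\cdots(\mathbf s'_l)^{\eta_l},$$
*where $\eta_j$ is $+1$, $\epsilon$, or $-1$ according as $p_j\prec t$, $p_j=t$, or $p_j\succ t$.*

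*Proof.* Say $t=u_i$. Put $x=s_1\cdots s_i$ if $\epsilon=1$, and $x=s_1\cdots s_{i-1}$ if $\epsilon=-1$. Then $\mathbf t^\epsilon=\mathbf B(x)\mathbf B(tx)^{-1}$. For $y=w_\circ x^{-1}$, we have $\mathbf B(y)\mathbf B(x)=\Delta=\mathbf B(yt)\mathbf B(tx)$. Therefore
$$\mathbf t^\epsilon=\mathbf B(y)^{-1}\mathbf B(yt)=\prod_{j=1}^{l}\mathbf B(ys'_1\cdots s'_{j-1})^{-1}\mathbf B(ys'_1\cdots s'_j).$$
The $j$th factor is $\mathbf s'_j$ if $y\beta_{p_j}>0$, and is its inverse otherwise. Finally, $y\beta_{p_j}>0$ means $x^{-1}\beta_{p_j}<0$, which means that $p_j$ occurs in the inversion sequence of $x$. ∎

In particular, the lift of a simple reflection is its Artin generator.

### 3.3. Rotation

We use the familiar device of conjugating by an initial letter [Re, RS, DW]. Let $s$ be the first reflection. The *rotated frame* has word $(s_2,\dots,s_N,w_\circ sw_\circ)$ and form $\tilde\omega(x,x')=\omega(sx,sx')$. Its positive roots, in order, are
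$$s\beta_{u_2},\ \dots,\ s\beta_{u_N},\ \beta_s .$$
It satisfies (3.1) because $\tilde\omega(s\beta,\beta_s)=\omega(\beta_s,\beta)$.

When we rotate, we replace vectors $x$ by $sx$, group elements $w$ by $sws$, and braids $\boldsymbol\beta$ by $\mathbf s^{-1}\boldsymbol\beta\mathbf s$. This sends lifts to lifts. After $i-1$ rotations, $u_i$ has become the first reflection.

### 3.4. The Full Twist

The next lemma combines [DW, Corollary 3.12] with Dyer's formula for $R$-polynomials [Dy].

**Lemma 3.2.** *We have $\Delta^2=\mathbf u_N^2\cdots\mathbf u_1^2$. Moreover, $\lambda_w(\Delta^2)$ counts the $\prec$-decreasing reduced $T$-words for $w$ whose partial products increase in Coxeter length.*

*Proof.* The product telescopes to $\Delta\,\mathbf s_N\cdots\mathbf s_1=\Delta^2$. Apply Lemma 2.2 with $v=w_\circ$ to the reduced word $(s_N,\dots,s_1)$, whose inversion sequence is $(w_\circ u_Nw_\circ,\dots,w_\circ u_1w_\circ)$. The terms are $z^mH_{u_{i_1}\cdots u_{i_m}}$ with $i_1>\dots>i_m$. The condition on them is that $\ell(u_{i_1}\cdots u_{i_k}w_\circ)$ decreases with $k$. ∎

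## 4. Counting Subwords

### 4.1. Oriented Elements

By (3.1), $w$ is oriented if and only if
$$\omega(\alpha,\beta)\,\langle\alpha,\beta\rangle\ge0\quad\text{whenever }t_\alpha t_\beta\le_Tw.\tag{4.1}$$
The left side does not depend on the signs of the roots. So the oriented elements form an order ideal in absolute order, and being oriented is unaffected by rotation.

**Proposition 4.1.** *In the frame of $c$, all involutions and all elements of $\mathrm{NC}(W,c^{-1})$ are oriented. For $c=(1\,2\cdots n)\in\mathfrak S_n$, a permutation is oriented if and only if each of its cycles can be written in decreasing order.*

*Proof.* For $w=c^{-1}$ and $\alpha\ne\pm\beta$, Lemma 2.1 shows that the left side of (4.1) is $\langle\alpha,\beta\rangle^2$. For an involution $w$, we have $\omega_w=0$, so Lemma 2.1 gives $\langle\alpha,\beta\rangle=0$.

In $\mathfrak S_n$, only the $3$-cycles below $w$ impose conditions. These are obtained by choosing three entries from one cycle of $w$ and keeping their cyclic order. For $i<j<k$, we have $(ij)\prec(ik)\prec(jk)$. Hence $(k\,j\,i)$ is oriented and $(i\,j\,k)$ is not. ∎

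### 4.2. Bruhat Order Below an Oriented Element

For noncrossing partitions, the interaction of Bruhat order with absolute order was studied by Biane and Josuat-Vergès [BJ]. We need two facts of this kind for all oriented elements.

Call a $T$-word *obtuse* if its positive roots have pairwise nonpositive inner products. Suppose $(t_1,\dots,t_k)$ is obtuse and $\langle\xi,\beta_{t_i}\rangle\le0$ for all $i$. Applying the reflections one at a time shows that
$$t_1\cdots t_k\,\xi\in\xi+\sum_i\mathbb R_{\ge0}\,\beta_{t_i}.\tag{4.2}$$

Every $w\neq e$ has a $\prec$-decreasing reduced $T$-word ending in the least reflection $t\le_Tw$: append $t$ to a decreasing reduced word for $wt$. If $w$ is oriented, then its decreasing reduced words are obtuse, by Definition 1.2.

**Lemma 4.2.** *Suppose $w$ has an obtuse reduced $T$-word ending in a simple reflection $s$. Then $ws<w$, and either $sw>w$ or $sw=ws$. This applies when $w$ is oriented, $s$ is the first reflection, and $s\le_Tw$.*

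*Proof.* Write $w=vs$. By (4.2), the roots $v\beta_s$ and $v^{-1}\beta_s$ are positive. Hence $w\beta_s<0$. Also, $w^{-1}\beta_s=sv^{-1}\beta_s$ is positive unless $v^{-1}\beta_s=\beta_s$, in which case $s$ commutes with $w$. The last assertion follows from the paragraph above. ∎

**Lemma 4.3.** *Let $w=vx$ be oriented, with $\ell_T(w)=\ell_T(v)+\ell_T(x)$. If $\beta\in\mathrm{Mov}(x)$ is a positive root and $x\beta>0$, then $w\beta>0$.*

*Proof.* Order the positive roots by $\prec$. For a positive root $\delta$, put
$$\Phi_\delta=\{\gamma:\gamma>0,\ \gamma\succeq\delta\}\cup\{-\gamma:\gamma>0,\ \gamma\prec\delta\}.$$
When we rotate until $t_\delta$ is first, $\Phi_\delta$ becomes the set of positive roots. So Lemma 4.2 gives
$$y\delta\notin\Phi_\delta\quad\text{whenever }y\text{ is oriented and }\delta\in\mathrm{Mov}(y).\tag{4.3}$$

By induction on $\ell_T(v)$, we may assume that $v=t$ is a reflection. Let $\delta=x\beta$, a positive root in $\mathrm{Mov}(x)$. We apply (4.3) three times.

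- For $x$ and $\beta$, it gives $\delta\notin\Phi_\beta$. Hence $\delta\prec\beta$.
- For $tt_\delta\le_Tw$ and $\delta$, it gives $-t\delta\notin\Phi_\delta$. Hence $w\beta=t\delta\in\Phi_\delta$.
- For $w$ and $\beta$, it gives $w\beta\notin\Phi_\beta$.

Since $\delta\prec\beta$, every root in $\Phi_\delta\setminus\Phi_\beta$ is positive. ∎

### 4.3. The Expansion

**Theorem 4.4.** *Let $\boldsymbol\rho=\mathbf t_1^{2\epsilon_1}\cdots\mathbf t_M^{2\epsilon_M}$.*

*(a) For every $w\in W$, we have $[H_w]\boldsymbol\rho=\mathrm{adm}^{\vec\epsilon}(\vec t,w)$.*

*(b) If $w$ is oriented, then the admissible subwords with product $w$ and $\ell_T(w)$ letters are exactly the subwords of $\vec t$ that are reduced $T$-words for $w$. In particular, (1.1) holds for $w$.*

*Proof.* (a) Each lift is conjugate to an Artin generator, so $\mathbf t^{2\epsilon}=1+\epsilon z\,\mathbf t^{\epsilon}$ in the Hecke algebra. Multiply out $\boldsymbol\rho$ from left to right. The summand $1$ corresponds to skipping a block.

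For the other summand, expand $H_v\mathbf t^\epsilon$ by Lemmas 3.1 and 2.2. The chosen word for $t$ is reduced, so $\gamma_j=\beta_{p_j}$. The condition in Lemma 2.2 is therefore condition 2 of Definition 1.1. The final factor $b=t$ is the main letter, and it carries the weight $\epsilon z$.

(b) Subwords that take only main letters are always admissible. Conversely, suppose an admissible subword is a reduced $T$-word for $w$ and takes an auxiliary letter. Let $u$ be the last auxiliary letter taken. The next letter taken is the main letter $t$ of the same block. Let $v$ be the product of the letters taken before $u$. Then $u\ne t$, and $vut$ is oriented of reflection length $\ell_T(v)+2$.

Since $u$ is an inversion of $t$, we have $t\beta_u<0$, which forces $\langle\beta_u,\beta_t\rangle>0$. As $ut\le_Tw$, it follows that $u\prec t$. So $u$ has sign $+1$, and admissibility requires $v\beta_u<0$.

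On the other hand, $\beta=-t\beta_u$ is a positive root in $\mathrm{Mov}(ut)$, and $ut\beta=\beta_u>0$. Lemma 4.3 gives $v\beta_u=vut\beta>0$, a contradiction. ∎

## 5. The Range of the Leading-Term Formula

Call $w$ *good* if $\lambda_w(\mathbf t_1^2\cdots\mathbf t_M^2)=\mathrm{sub}(\vec t,w)$ for every word $\vec t$. Call $w$ *invariant* if $\mathrm{sub}(\vec t,w)$ depends only on the braid $\mathbf t_1^2\cdots\mathbf t_M^2$. Good elements are invariant.

For a reflection $t\le_Tw$ and any word $\vec a$, we have
$$\mathrm{sub}(\vec a\,t,w)=\mathrm{sub}(\vec a,w)+\mathrm{sub}(\vec a,wt),\qquad \mathrm{sub}(t\,\vec a,w)=\mathrm{sub}(\vec a,w)+\mathrm{sub}(\vec a,tw).\tag{5.1}$$
Hence the invariant elements form an order ideal. Let $D(v)$ be the number of $\prec$-decreasing reduced $T$-words for $v$.

### 5.1. Ranks Two and Three

**Lemma 5.1.** *Let $\ell_T(v)=2$, and let $m$ be the number of reflections below $v$. Then $v$ is oriented if and only if $D(v)\le m/2$. The sign of $\omega(\alpha,\beta)\langle\alpha,\beta\rangle$ is the same for all factorizations $v=t_\alpha t_\beta$.*

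*Proof.* Let $\gamma_1\prec\dots\prec\gamma_m$ be the positive roots in the plane $\mathrm{Mov}(v)$. By (3.1), they are in angular order, with consecutive angles $\pi/m$. There is a $j$ with $0<j<m$ such that the reduced words for $v$ are the pairs $(t_{\gamma_a},t_{\gamma_b})$ with $b-a\equiv j\pmod m$. The increasing pairs have angle $j\pi/m$. There are $j$ decreasing pairs, and they have angle $\pi-j\pi/m$. In both cases the sign in question is that of $m/2-j$. ∎

**Lemma 5.2.** *Let $w$ be invariant with $\ell_T(w)=3$. Then the numbers $\omega(\alpha,\beta)\langle\alpha,\beta\rangle$, for $t_\alpha t_\beta\le_Tw$, are all nonnegative or all nonpositive.*

*Proof.* Let $t=u_i\le_Tw$, and put $\vec a=(u_{i-1},\dots,u_1,u_N,\dots,u_{i+1})$. The words $\vec a\,t$ and $t\,\vec a$ are cyclic shifts of $(u_N,\dots,u_1)$. Since $\Delta^2$ is central, both represent $\Delta^2$. By (5.1), $\mathrm{sub}(\vec a,wt)=\mathrm{sub}(\vec a,tw)$.

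The element $wt$ is invariant and $t\not\le_Twt$, so $\mathrm{sub}(\vec a,wt)=\mathrm{sub}(\vec a\,t,wt)=D(wt)$. Likewise $\mathrm{sub}(\vec a,tw)=D(tw)$. Now $wt=w(tw)w^{-1}$, and every length-two element below $w$ has the form $tw$. So conjugation by $w$ preserves $D$ on these elements. By Lemma 5.1, it also preserves whether they are oriented.

Let $t_\alpha t_\beta\le_Tw$ with $\alpha\neq\pm\beta$ and $\langle\alpha,\beta\rangle\ne0$. By the preceding paragraph and (3.1), the numbers $\omega(w^k\alpha,w^k\beta)$ are nonzero and all have the same sign. This is then the sign of $\bar\omega(\alpha,\beta)$, where $\bar\omega$ is the average of $\omega|_{\mathrm{Mov}(w)}$ over the powers of $w$.

If such a pair exists, then $\omega_{w^{-1}}\ne0$ by Lemma 2.1. So $-w$ acts on the three-dimensional space $\mathrm{Mov}(w)$ as a nontrivial rotation. The invariant skew-symmetric forms of such a rotation form a line, so $\bar\omega=\kappa\,\omega_{w^{-1}}$ for a constant $\kappa$. Lemma 2.1 gives
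$$\bar\omega(\alpha,\beta)\langle\alpha,\beta\rangle=\kappa\langle\alpha,\beta\rangle^2,$$
whose sign does not depend on the pair. ∎

### 5.2. Rotating Good Elements

Part (b) of the next lemma follows the argument of [DW, Lemma 4.5].

**Lemma 5.3.** *Let $w$ be good, and let $s$ be the first reflection.*

*(a) If $s\le_Tw$, then $ws$ is good.*

*(b) If $s\not\le_Tw$, or $sw=ws$, or $ws<w<sw$, then $sws$ is good in the rotated frame.*

*Proof.* (a) Let $\boldsymbol\rho$ be pure. By $\mathbf s^2=1+z\mathbf s$, (2.1), and (2.2), we have $\lambda_w(\boldsymbol\rho\,\mathbf s^2)=\lambda_w(\boldsymbol\rho)+\lambda_{ws}(\boldsymbol\rho)$. Compare this with (5.1).

(b) Conjugation preserves subword counts, so it suffices to show that $\lambda_{sws}(\mathbf s^{-1}\boldsymbol\rho\,\mathbf s)=\lambda_w(\boldsymbol\rho)$. We have
$$[H_{sws}]\,\mathbf s^{-1}\boldsymbol\rho\,\mathbf s=\tau(\boldsymbol\rho\,H_sH_{sw^{-1}s}H_s^{-1}).$$
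If $sw=ws$, then $H_sH_{sw^{-1}s}H_s^{-1}=H_{w^{-1}}$. If $ws<w<sw$, the same holds by (2.3). If $s\not\le_Tw$, then each extra term in (2.3) is divisible by $z$ and is indexed by an element of reflection length at least $\ell_T(w)$. By (2.2), these terms contribute multiples of $z^{\ell_T(w)+1}$. ∎

**Theorem 5.4.** *An element $w\in W$ satisfies (1.1) for all $\vec t$ and $\vec\epsilon$ if and only if it is oriented. If $w$ is not oriented, then (1.1) fails for some word with all signs positive.*

*Proof.* By Theorem 4.4, it remains to show that a good element $w$ is oriented. We use induction on $k=\ell_T(w)$, over all frames at once. We may assume $k\ge2$.

Suppose the first reflection $s$ lies below $w$. Then $v=ws$ is good by Lemma 5.3(a), and hence oriented. Choose a decreasing reduced word $(t_1,\dots,t_{k-1})$ for $v$; it is obtuse. We claim that the decreasing reduced word $(t_1,\dots,t_{k-1},s)$ for $w$ is obtuse too.

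Suppose that $\langle\beta_{t_i},\beta_s\rangle$ and $\langle\beta_{t_j},\beta_s\rangle$ have strictly opposite signs for some $i<j$. By (3.1), both $\omega(\beta_{t_i},\beta_s)$ and $\omega(\beta_{t_j},\beta_s)$ are negative. This contradicts Lemma 5.2 for the invariant element $t_it_js\le_Tw$.

So if the claim fails, then all $\langle\beta_{t_i},\beta_s\rangle$ are nonnegative and at least one is positive. In particular, $v\beta_s\ne\beta_s$. Applying (4.2) to $\xi=-\beta_s$ gives
$$v\beta_s=\beta_s-\sum_i m_i\beta_{t_i},$$
where the $m_i$ are nonnegative and not all zero. No $t_i$ equals $s$, so this root has a negative coordinate in the basis of simple roots. Thus $vs<v$. By Lemma 3.2, our decreasing word is not counted by $\lambda_w(\Delta^2)$, so $\lambda_w(\Delta^2)<D(w)$. This contradicts goodness for the word $(u_N,\dots,u_1)$, and the claim follows.

By the claim and Lemma 4.2, Lemma 5.3(b) applies to $w$ whether or not $s\le_Tw$. So $w$ remains good after any number of rotations. Given any reflection $t\le_Tw$, rotate until $t$ is first. The argument above then shows that $wt$ is oriented.

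If $k\ge3$, every length-two element below $w$ lies below some $wt$, so $w$ is oriented. If $k=2$, the claim gives a decreasing obtuse word for $w$ in some rotated frame, so $w$ is oriented by Lemma 5.1. ∎

## 6. Higher-Order Terms

### 6.1. The Support of a Dual Generator

**Theorem 6.1.** *If $t\in T$ and $w$ is oriented, then $[H_w]\mathbf t^2=\delta_{w,e}+z\,\delta_{w,t}$. In particular, Conjecture 10.1 of [DW] is true.*

*Proof.* We separate the support of $\mathbf t-H_t$ from the oriented elements by a real-valued function. Define
$$f(w)=\sum_i\omega(e_i,we_i),$$
where $(e_i)$ is an orthonormal basis of $V$. The sum does not depend on the basis. It follows that $f$ is unchanged by rotation and that $f(w^{-1})=-f(w)$. In particular, $f$ vanishes at $e$ and on $T$. Substituting $te_i=e_i-\langle e_i,\beta_t\rangle\beta_t$ gives
$$f(wt)=f(w)-\omega(\beta_t,w\beta_t).\tag{6.1}$$
Let $s$ be the first reflection, so that $\omega(\beta_s,\gamma)\ge0$ for every positive root $\gamma$. Applying (6.1) to $w$ and to $w^{-1}$ yields
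$$ws<w\implies f(ws)\ge f(w),\qquad\qquad sw>w\implies f(sw)\ge f(w).\tag{6.2}$$

*Step 1: if $w$ is oriented, then $f(w)\le0$.* For $w\ne e$, rotate until the first reflection $s$ lies below $w$. Then $ws<w$ by Lemma 4.2. By (6.2) and induction on $\ell_T(w)$, we get $f(w)\le f(ws)\le0$.

*Step 2: $\mathbf t-H_t$ lies in the span of $\{H_v:f(v)>0\}$.* By (6.2), each $H_x$ that occurs in (2.3) satisfies $f(x)\ge f(w)$.

Suppose moreover that $w=t$ is a reflection not commuting with $s$. Then $st>t$ is equivalent to $ts>t$, so exactly one of $\chi,\chi'$ equals $1$. The single extra term is indexed by $st$ or $ts$. By (6.1) and (3.1),
$$-f(st)=f(ts)=\langle\beta_s,\beta_t\rangle\,\omega(\beta_s,\beta_t)\ne0,$$
so $f$ is strictly positive at the index of that term.

Now use induction on the position of $t$ in $\prec$, over all frames. If $t=s$, then $\mathbf t=H_t$. Otherwise $\mathbf t=H_s\tilde{\mathbf t}H_s^{-1}$, where $\tilde{\mathbf t}$ is the lift of $sts$ in the rotated frame, and $sts$ is one position earlier there. By induction, $\tilde{\mathbf t}$ is $H_{sts}$ plus a combination of elements $H_{svs}$ with $f(v)>0$. Conjugating term by term proves Step 2.

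The two steps give $[H_w]\mathbf t=\delta_{w,t}$ for oriented $w$. Finally, $\mathbf t^2=1+z\mathbf t$. ∎

### 6.2. Crossing Elements Are Necessary

**Example 6.2.** In $\mathfrak S_4$, let $c=s_1s_2s_3$. The lifts of $(13)$ and $(24)$ are $\mathbf x=\mathbf s_1\mathbf s_2\mathbf s_1^{-1}$ and $\mathbf y=\mathbf s_2\mathbf s_3\mathbf s_2^{-1}$. Since $\mathbf x$ does not involve $\mathbf s_3$,
$$[H_{c^{-1}}]\,\mathbf x^2\mathbf y^2\mathbf x^2=z\,[H_{s_3s_2s_1}]\,(\mathbf x^2\mathbf s_2)\,\mathbf s_3\,(\mathbf s_2^{-1}\mathbf x^2).$$
Only the component of $\mathbf x^2\mathbf s_2$ in the span of $H_e$ and $H_{s_1}$ contributes. In the Hecke algebra of $\mathfrak S_3$, one computes that this component is $-z^2H_{s_1}$ and that $[H_{s_2s_1}]\,\mathbf s_1\mathbf s_2^{-1}\mathbf x^2=-z^2$. So the coefficient is $z^5$. Yet $c^{-1}$ is not in the subgroup generated by $(13)$ and $(24)$.

The lower bound below is a version of the Hankel-rank argument for weighted automata [Fl].

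**Theorem 6.3.** *The least number of states in a model of order $g$ for $w$ is $|W_g(w)|$.*

*Proof.* Put $n(v)=\ell_T(v)+\ell_T(v^{-1}w)-\ell_T(w)$, so that $W_g(w)=\{v:n(v)\le2g\}$.

For the upper bound, define
$$A_t(x,v)=z^{\ell_T(x)-\ell_T(v)}[H_v](H_x\mathbf t^2)\qquad(x,v\in W).$$
With initial state $e$ and final state $w$, these matrices compute the required quantity. By (2.2), the entry $A_t(x,v)$ lies in $z^{\ell_T(x)+\ell_T(x^{-1}v)-\ell_T(v)}\mathbb Z[z]$. So a path from $e$ to $w$ through $v$ has weight divisible by $z^{n(v)}$. Over $R_g$, we may therefore delete the states outside $W_g(w)$.

For the lower bound, choose a reduced $T$-word $(t_1,\dots,t_k)$ for each $v\in W$, and put
$$X_v=(\mathbf t_1^2-1)\cdots(\mathbf t_k^2-1)=z^k\,\mathbf t_1\cdots\mathbf t_k .$$
Let $G(x,v)=z^{-\ell_T(w)}[H_w]X_xX_v$. Each $X_v$ is an integer combination of products of squares of lifts. Hence a $d$-state model factors the matrix $G$ through $R_g^d$.

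By (2.2), $G(x,v)$ is divisible by $z$ to the power
$$\ell_T(x)+\ell_T(v)+\ell_T(v^{-1}x^{-1}w)-\ell_T(w).$$
This exponent is at least $n(x)$, with equality only if $v\le_Tx^{-1}w$. So $G=\mathrm{diag}(z^{n(x)})\,G'$ for a matrix $G'$ over $\mathbb Z[z]$. Modulo $z$, the entry $G'(x,v)$ vanishes unless $v\le_Tx^{-1}w$, and it equals $1$ when $v=x^{-1}w$. After reindexing its rows, $G'$ is unitriangular modulo $z$, and hence invertible over $R_g$.

The image of $G$ is therefore $\bigoplus_xz^{n(x)}R_g$, which needs $|W_g(w)|$ generators. It is also a subquotient of $R_g^d$. Since $R_g$ is a quotient of a principal ideal domain, $d$ generators suffice. ∎

# Part II. Applications

We now return to the frame of $c$.

- Section 7 uses oriented elements outside $\mathrm{NC}(W,c^{-1})$.
- Section 8 uses the higher-order terms of the expansion.

## 7. Rational Models

Let $d_i$ and $e_i$ be the degrees and exponents of $W$. For $p>0$ coprime to $h$, put
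$$\mathrm{Cat}_p(W)=\prod_{i=1}^r\frac{p+(pe_i\bmod h)}{d_i}.$$
Write $\mathbf c=\mathbf B(c)$, so that $\mathbf c^h=\Delta^2$. The trace formulas of Galashin, Lam, Trinh, and Williams [GLTW], as stated in [DW, Theorem 6.3], give
$$z^{-r}\tau(\mathbf c^{p+h})\big|_{z=0}=\mathrm{Cat}_p(W)=(-z)^{-r}\tau(\mathbf c^{-p})\big|_{z=0}.\tag{7.1}$$

### 7.1. Oriented Powers of $c$

Define a set $J$ of integers as follows.

- In type $I_2(h)$, it consists of all $j$ coprime to $h$ with $1\le j<h/2$.
- In type $H_3$, it is $\{1,3\}$.
- In type $H_4$, it is $\{1,7\}$.
- In all other types, it is $\{1\}$.

**Proposition 7.1.** *For $j\in J$, the element $c^{-j}$ is oriented, and $\mathbf B(c^j)=\mathbf c^j$.*

*Proof.* By Proposition 4.1, we may assume $j>1$. The second assertion is clear in dihedral type. In types $H_3$ and $H_4$, it holds because $c^{h/2}=w_\circ$ has length $rh/2$.

On a plane that $y$ rotates through an angle $\theta$, the form $\omega_y$ is $\cot(\theta/2)$ times the area form. It vanishes on the $(-1)$-eigenspace of $y$. In types $I_2(h)$ and $H_3$, it follows that $\omega_c$ is a positive multiple of $\omega_{c^j}$. Lemma 2.1 then gives (4.1).

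In type $H_4$, the element $c$ rotates two orthogonal planes through $12^\circ$ and $132^\circ$. If $\Omega_1,\Omega_2$ are their area forms, then
$$\omega_c=\cot6^\circ\,\Omega_1+\cot66^\circ\,\Omega_2,\qquad\omega_{c^7}=\cot42^\circ\,\Omega_1-\cot78^\circ\,\Omega_2 .$$
Let $t_\alpha t_\beta\le_Tc^{-7}$, where the two reflections do not commute. Choose the signs of the roots so that the angle $\phi$ between them is acute. Then $\phi\le72^\circ$. Write $\Omega_i(\alpha,\beta)=2a_i\sin\phi$, so that $|a_i|\le1$. By Lemma 2.1,
$$a_1\cot42^\circ-a_2\cot78^\circ=\cot\phi\ge\cot72^\circ>0.32 .$$
Since $\cot78^\circ<0.22$ and $\cot42^\circ<1.25$, this gives $a_1>0.08$. Hence
$$a_1\cot6^\circ+a_2\cot66^\circ>0.08\cdot9-0.5>0 .$$
So $\omega_c(\alpha,\beta)>0$, and (4.1) holds. ∎

### 7.2. Subword Models

**Theorem 7.2.** *(a) For $j\in J$ and $m\ge1$,*
$$\mathrm{sub}\big((u_N,\dots,u_1)^m,\,c^{-j}\big)=\mathrm{Cat}_{(m-1)h+j}(W),\qquad \mathrm{sub}\big((u_1,\dots,u_N)^m,\,c^{-j}\big)=\mathrm{Cat}_{mh-j}(W).$$

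*(b) For every $p>0$ coprime to $h$, there are $j\in J$ and $g\in W$ with $gc^pg^{-1}=c^j$. If $\mathbf g$ is a braid lifting $g$ and*
$$\mathbf g\,\mathbf c^{p+h}\mathbf g^{-1}\mathbf c^{-j}=\mathbf t_1^{2\epsilon_1}\cdots\mathbf t_M^{2\epsilon_M},$$
*then $\mathrm{sub}^{\vec\epsilon}(\vec t,c^{-j})=\mathrm{Cat}_p(W)$.*

The case $j=1$ is due to Defant and Williams, and we follow their derivation.

*Proof.* By Proposition 7.1, $\tau(\boldsymbol\rho\,\mathbf c^j)=[H_{c^{-j}}]\boldsymbol\rho$, and (1.1) holds for $c^{-j}$, which has reflection length $r$. For (a), take $\boldsymbol\rho=\Delta^{\pm2m}$, factor it by Lemma 3.2, and apply (7.1). In the negative case, every subword has sign $(-1)^r$.

For (b), the formula follows in the same way because $\tau$ is a trace. It remains to find $j$. By Springer's theory [Sp, Theorem 4.2], every element of $W$ with eigenvalue $e^{2\pi i/h}$ is conjugate to $c$. This includes $c^{-1}$, which settles types $I_2(h)$ and $H_3$. In a Weyl group, it includes $c^p$. In type $H_4$, it includes $c^{\pm11}$, so $c^{\pm13}=(c^{\mp11})^7$ is conjugate to $c^7$. ∎

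For example, $\mathrm{Cat}_3(H_3)=4$ counts the decreasing reduced $T$-words for $c^{-3}$. This is the case in which the computation of [DW, §7.6.3] found no positive model.

## 8. Applications to Knot Theory

Let $W=\mathfrak S_n$ and $c=(1\,2\cdots n)$. Normalize the HOMFLYPT polynomial $P$ by $aP_+-a^{-1}P_-=zP_0$ and $P(\text{unknot})=1$. For $I\subseteq\{2,\dots,n\}$, let $\vec v_I$ be the concatenation, over $k\in I$ in increasing order, of the words $\big((k{-}1\ k),\dots,(2\ k),(1\ k)\big)$.

**Theorem 8.1.** *Let a link $L$ be the closure of an $n$-strand braid $\boldsymbol\beta$ with image $y\in\mathfrak S_n$. Write $\boldsymbol\beta\,\mathbf B(y)^{-1}=\mathbf t_1^{2\epsilon_1}\cdots\mathbf t_M^{2\epsilon_M}$. Then*
$$P(L;a,z)=a^{-\mathrm{wr}(\boldsymbol\beta)}(-az)^{1-n}\sum_{I\subseteq\{2,\dots,n\}}(-a^2)^{|I|}\ \mathrm{adm}^{(1,\dots,1,\vec\epsilon)}\big(\vec v_I\,\vec t,\ y^{-1}\big).$$

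*Proof.* Let $L_k=\mathbf s_{k-1}\cdots\mathbf s_1\mathbf s_1\cdots\mathbf s_{k-1}$ be the Jucys–Murphy braids, and set
$$\mathrm{Tr}_n(x)=\tau\Big(x\prod_{k=2}^n\frac{aL_k-a^{-1}}{z}\Big).$$
This form of Ocneanu's trace appears in [BT]; we check the normalization. The product is symmetric in the $L_k$ and hence central, so $\mathrm{Tr}_n$ is a trace.

The element $L_{n+1}=1+z\sum_{i\le n}H_{(i\ n+1)}$ commutes with every $x$ in the Hecke algebra of $\mathfrak S_n$, and $L_{n+1}\mathbf s_n=zL_{n+1}+\mathbf s_nL_n$. For such $x$, it follows that
$$\tau(xL_{n+1})=\tau(x),\qquad\tau(x\mathbf s_n)=0,\qquad\tau(xL_{n+1}\mathbf s_n)=z\tau(x).$$
Hence $\mathrm{Tr}_{n+1}(x\mathbf s_n^{\pm1})=a^{\pm1}\mathrm{Tr}_n(x)$. By Markov's theorem and the quadratic relation, $P(L)=a^{-\mathrm{wr}(\boldsymbol\beta)}\mathrm{Tr}_n(\boldsymbol\beta)$.

By [DW, Corollary 3.10], $L_k=\mathbf t_{(k-1\ k)}^2\cdots\mathbf t_{(1\ k)}^2$. Expand the product over $k$, use $\tau(xH_y)=[H_{y^{-1}}]x$, and apply Theorem 4.4(a). ∎

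**Example 8.2.** For the trefoil $\mathbf s_1^3$, the sets $I=\emptyset$ and $I=\{2\}$ give the subword sums $z$ and $2z+z^3$. Thus $P=2a^{-2}-a^{-4}+a^{-2}z^2$.

## 9. Conclusion

### 9.1. Cancellation

The higher terms in Theorem 4.4 carry signs even when $\vec\epsilon$ is positive, and we do not claim that they are free of cancellation. For powers of the full twist, can the admissible subwords be grouped by reduced subwords so as to give a $q$-Catalan statistic?

### 9.2. The Remaining Cases in Type $H_4$

For $p\equiv\pm11,\pm13\pmod{30}$, Theorem 7.2 gives only a signed model. We do not know whether $\mathbf g$ can be chosen to make it unsigned.

### 9.3. Infinite Coxeter Groups

Our arguments use finiteness to rotate an arbitrary reflection into first position. An extension to infinite Coxeter groups would need another proof of Lemma 4.3.
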